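\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\size}{size}

\title{Exact Criteria for the Validity of Wald Tests about\\ Products of Parameters with Correlated Estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The hypothesis that at least one of several parameters is zero is often tested by applying the delta method to their product; in mediation analysis, this is Sobel's test. Existing theory shows that the test is asymptotically exact or conservative at every fixed null value, whatever the correlations between the estimators. However, this does not determine the size of the test, which also depends on null values near the singular points of the hypothesis. This paper presents two exact criteria for the test to have its nominal size. First, for two factors and every level up to $0.083$, we show that the test is valid if and only if the correlation satisfies $\rho^2\le 1/(1+c^2)$, where $c$ is the Normal critical value. At the 5\% level, the cutoff for $|\rho|$ is $0.454$. Second, for any number of factors and every level up to $0.0061$, we show that the test is valid if and only if the correlation matrix satisfies explicit matrix inequalities. The restriction on the level in the second criterion is sharp. At larger levels, the inequalities remain necessary, and up to level $0.083$ they become sufficient after one constant is increased by two.
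\end{abstract}

Keywords: Composite null hypothesis; Delta method; Mediation; Singular hypothesis; Sobel test; Uniform validity.

\section{Introduction}

Many scientific claims require several parameters to be non-zero at once, so that the null hypothesis says that their product vanishes. In mediation analysis, an indirect effect is the product of the coefficients along a causal path \citep{sobel1982,taylor2008}. In causal inference with several candidate models, at least one of which is correct, the absence of an effect implies that the product of the identified functionals is zero \citep{yang2024}. A standard approach in both settings is the Wald test, which divides the estimated product by its delta method standard error. When the estimators are independent, the test is conservative; see \citet{mackinnon2002} and \citet{liu2022}. But estimators computed from the same data, such as path coefficients in a latent variable model or functionals from competing causal models, are usually correlated.

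The behavior of the test at a fixed null value is well understood. If exactly one factor is zero, the statistic has the usual $\chi^2_1$ limit. If there are two factors and both are zero, \citet{glonek1993} showed that the limit is $\chi_1^2/4$ for every correlation. \citet{drton2016} conjectured an extension to any number of factors, and \citet{pillai2016} proved it: with $m$ vanishing factors, the limit is $\chi_1^2/m^2$. \citet{dufour2025} studied limits and bounds at singular points of general polynomial hypotheses. For products, these results suggest that correlation is harmless. However, they do not cover the case where one factor is zero and the others are a few standard errors from zero. The closest result we know about this intermediate regime concerns a ratio. For the t-test with one instrumental variable, numerical evaluation shows that the 5\% level holds at every instrument strength if a correlation parameter is below $0.565$ in absolute value \citep{lee2022,angrist2024}. To our knowledge, the correlations for which the product test keeps its level have not been determined, even for two factors.

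This paper determines them in two settings. First, we give a closed form answer for two factors at all levels up to $0.083$. Second, we give the answer for any number of factors at levels up to $0.0061$, which covers most tests that have been corrected for multiplicity. In both settings, a condition that comes from a local expansion far from the singularity turns out to control the error over the entire null hypothesis. For three or more factors at the 5\% and 1\% levels, our answer is partial. We give a necessary condition and a nearby sufficient condition, and we show that the necessary one is not sufficient in general. We conclude by transferring the results from the Normal model to general asymptotically Normal estimators.

\section{Setup}

\subsection{Notation}

Let $\phi$ and $\Phi$ be the standard Normal density and distribution function, and let $\bar\Phi=1-\Phi$. For a level $\alpha\in(0,1)$, define $c>0$ by $\alpha=2\bar\Phi(c)$. The condition $c^2\ge3$, which we often impose, holds for all $\alpha\le0.083$.

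Let $\mathbf R$ be an $L$ by $L$ correlation matrix, possibly singular, where $L\ge2$. For an index $i$, let $\mathbf R_{-i}$ be the matrix with row and column $i$ removed, let $\boldsymbol\rho_i=(R_{ij})_{j\ne i}$, and let $\boldsymbol\Delta_i$ be the diagonal matrix with entries $R_{ij}^2$, $j\neq i$. We write $\mathbf M\succeq0$ if $\mathbf M$ is positive semi-definite.

\subsection{Model and Definition of a Valid Test}

Suppose $\hat\theta_1,\ldots,\hat\theta_L$ have standard errors $\hat s_1,\ldots,\hat s_L$ and estimated correlation matrix $\hat{\mathbf R}$. With $T_j=\hat\theta_j/\hat s_j$, the Wald statistic for $\prod_j\theta_j=0$ simplifies to
\begin{equation}\label{eq:sample}
\hat W=\Big(\sum_{j,k}\frac{\hat R_{jk}}{T_jT_k}\Big)^{-1},
\end{equation}
where we set $\hat W=0$ if some $T_j$ is zero. Until Section~\ref{sec:asymp}, we work in the corresponding Normal model
\begin{equation}\label{eq:model}
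\mathbf X\sim N(\boldsymbol\mu,\mathbf R),\qquad W=\frac1Q,\qquad Q=\sum_{j,k}\frac{R_{jk}}{X_jX_k},
\end{equation}
with $W=\infty$ if $Q=0$. The null hypothesis is
\begin{equation}\label{eq:null}
H_0:\ \prod_{j=1}^L\mu_j=0,
\end{equation}
and the test rejects if $W>c^2$. Under \eqref{eq:null}, at least one mean is zero, but we do not know which one, and the others are unrestricted.

\begin{definition}
The size of the test, $\size(c,\mathbf R)$, is the supremum of $\pr(W>c^2)$ over all $\boldsymbol\mu$ satisfying \eqref{eq:null}. The test is valid if $\size(c,\mathbf R)\le\alpha$.
\end{definition}

Sending all but one of the means to infinity shows that the size is at least $\alpha$. If $\mathbf R$ is the identity, then $W\le\min_jX_j^2$ and the test is valid. This can fail under correlation. For example, let $L=2$, $R_{12}=1$, $\boldsymbol\mu=(0,3)$ and $c=1.96$. The test rejects when $|X_1(X_1+3)|>1.96\,|2X_1+3|$. This is the event that $X_1>2.93$, $X_1<-5.93$ or $-2.01<X_1<-0.99$, up to rounding, and it has probability $0.14$.

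\section{Result 1: The Exact Cutoff for Two Factors}

With two factors and $\rho=R_{12}$, the statistic is Sobel's,
\[
W=\frac{X_1^2X_2^2}{X_1^2+X_2^2+2\rho X_1X_2}.
\]
Theorem~\ref{thm:two} gives all the correlations for which it can be compared with the usual critical value.

\begin{theorem}\label{thm:two}
Suppose model \eqref{eq:model} holds with $L=2$ and $c^2\ge3$. Then the test is valid if and only if
\[
\rho^2\le\frac1{1+c^2}.
\]
\end{theorem}

All proofs are in the appendix. The cutoff for $|\rho|$ is $0.454$ at the 5\% level and $0.362$ at the 1\% level. It tends to zero with $\alpha$. Hence, Sobel's test is valid at all small levels only if the two estimators are uncorrelated.

The cutoff reflects a balance between two effects. Suppose $\mu_1=0$ and $\mu_2$ is large. The part of $X_2$ that is independent of $X_1$ inflates the standard error, which widens the interval of values of $X_1$ where the test accepts. The part that is correlated with $X_1$ moves this interval away from zero, which lowers its probability. Both effects are of order $\mu_2^{-2}$, and their magnitudes are in the ratio $1-\rho^2$ to $c^2\rho^2$. The main content of Theorem~\ref{thm:two} is that when the first effect is at least as large as the second, no value of $\mu_2$ leads to over-rejection.

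\section{Result 2: A Matrix Criterion for Many Factors}

\subsection{A Necessary Condition}

For more than two factors, the role of the cutoff is played by the following family of conditions.

\begin{definition}
For a real number $\kappa$, we say that $\mathbf R$ satisfies condition $\mathcal C(\kappa)$ if
\[
\mathbf M_i(\kappa):=\mathbf R_{-i}-(1+\kappa)\boldsymbol\rho_i\boldsymbol\rho_i^T-2\boldsymbol\Delta_i\succeq0\qquad\text{for all } i=1,\ldots,L.
\]
\end{definition}

The condition becomes stronger as $\kappa$ grows, and it can be checked by computing $L$ smallest eigenvalues. When $L=2$, condition $\mathcal C(c^2-2)$ is the inequality in Theorem~\ref{thm:two}.

\begin{theorem}\label{thm:nec}
For any $L\ge2$ and $c>0$, if the test is valid, then $\mathbf R$ satisfies $\mathcal C(c^2-2)$.
\end{theorem}

The proof is a second order expansion of the rejection probability, in the spirit of the expansions for nonlinear Wald tests in \citet{phillips1988}.

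\subsection{A Sharp Bound on the Size}

To go in the other direction, we have to control $L-1$ unrestricted means. Theorem~\ref{thm:bound} reduces this to a maximization over one number. For $\kappa>0$ and $0\le\delta<1$, let
\begin{equation}\label{eq:G}
r_\kappa(\delta)=\frac{\sqrt{1+\kappa\delta^2}}{1-\delta},\qquad
\ell_\kappa(\delta)=\frac{\sqrt{1+\kappa\delta^2}}{1+\delta},\qquad
G_\kappa(\delta)=\bar\Phi\{c\,r_\kappa(\delta)\}+\bar\Phi\{c\,\ell_\kappa(\delta)\}.
\end{equation}

\begin{theorem}\label{thm:bound}
Let $c>0$ and $\kappa\ge\sqrt2$. If $\mathbf R$ satisfies $\mathcal C(\kappa)$, then
\[
\size(c,\mathbf R)\le\sup_{0\le\delta<1}G_\kappa(\delta).
\]
The matrix with all correlations equal to $1/(1+\kappa)$ satisfies $\mathcal C(\kappa)$ for every $L$, and its size converges to this bound as $L\to\infty$.
\end{theorem}

The proof conditions on everything except the coordinate whose mean is zero. The test then accepts on an interval around zero. An identity for partial fractions links the two ends of this interval and limits how far one end can move inward unless the other moves outward.

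\subsection{Combining the Two Bounds}

Since $G_\kappa(0)=\alpha$, the test is valid whenever Theorem~\ref{thm:bound} applies and $G_\kappa$ is non-increasing. Let $k_0=7.508\ldots$ be the unique real root of
\[
(k-2)^3+2=3k^2.
\]
The critical value $c=\sqrt{k_0}$ corresponds to the level $0.0061\ldots$.

\begin{theorem}\label{thm:main}
Suppose model \eqref{eq:model} holds and $c^2\ge3$.
\begin{enumerate}
\item[(a)] If $c^2\ge k_0$, then for every $L$ the test is valid if and only if $\mathbf R$ satisfies $\mathcal C(c^2-2)$.
\item[(b)] For every $L$, the test is valid if $\mathbf R$ satisfies $\mathcal C(c^2)$.
\item[(c)] If $c^2<k_0$, then for all sufficiently large $L$ there is a matrix $\mathbf R$ satisfying $\mathcal C(c^2-2)$ for which the test is not valid.
\end{enumerate}
\end{theorem}

Part (c) shows that the constant $k_0$ in part (a) cannot be lowered.

As an illustration, suppose all correlations equal $\rho\ge0$. Then, with $\mathbf 1$ a vector of ones,
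\begin{equation}\label{eq:equi}
\mathbf M_i(\kappa)=(1-\rho-2\rho^2)\mathbf I+\rho\{1-(1+\kappa)\rho\}\mathbf 1\mathbf 1^T.
\end{equation}
For $\kappa\ge1$, condition $\mathcal C(\kappa)$ is equivalent to $\{2+(1+\kappa)(L-1)\}\rho^2\le1+(L-2)\rho$. Table~\ref{tab:cut} lists the resulting cutoffs.

\begin{table}[ht]
\centering
\begin{tabular}{lcccc}
\hline
$\alpha$ & $L=2$ & $L=3$ & $L=5$ & All $L$\\
\hline
0.05 & 0.454 & [0.338, 0.432] & [0.298, 0.408] & [0.207, 0.352]\\
0.01 & 0.362 & [0.271, 0.315] & [0.227, 0.272] & [0.131, 0.177]\\
0.005 & 0.336 & 0.286 & 0.242 & 0.145\\
0.001 & 0.291 & 0.239 & 0.196 & 0.102\\
\hline
\end{tabular}
\caption{\label{tab:cut} Cutoffs for a common non-negative correlation, rounded to three decimals. A single number is an exact cutoff. For an interval, the test is valid below the left end and invalid above the right end.}
\end{table}

\section{Extension to Estimated Variances}\label{sec:asymp}

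Let $\mathcal P$ be a family of distributions with $\prod_j\theta_j(P)=0$ for all $P\in\mathcal P$, and let $n$ be the sample size. Suppose there are numbers $\sigma_j(P)>0$ and correlation matrices $\mathbf R(P)$ with the following property. Along every sequence or subsequence $P_n\in\mathcal P$ for which $\mathbf R(P_n)$ has a limit $\mathbf R$,
\begin{equation}\label{eq:clt}
\Big(\frac{\sqrt n\{\hat\theta_j-\theta_j(P_n)\}}{\sigma_j(P_n)}\Big)_{j=1}^L\overset{d}{\longrightarrow}N(\mathbf 0,\mathbf R),\qquad
\frac{\sqrt n\,\hat s_j}{\sigma_j(P_n)}\overset{p}{\longrightarrow}1,\qquad
\hat{\mathbf R}\overset{p}{\longrightarrow}\mathbf R.
\end{equation}

\begin{theorem}\label{thm:asymp}
Suppose \eqref{eq:clt} holds and $c^2\ge3$. Let $\kappa=c^2-2$ if $L=2$ or $c^2\ge k_0$, and let $\kappa=c^2$ otherwise.
\begin{enumerate}
\item[(a)] If every $\mathbf R(P)$ satisfies $\mathcal C(\kappa)$, then $\limsup_n\sup_{P\in\mathcal P}P(\hat W>c^2)\le\alpha$.
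\item[(b)] Let $\mathbf R$ violate $\mathcal C(c^2-2)$. Suppose that for each $\boldsymbol\mu$ satisfying \eqref{eq:null}, some sequence $P_n\in\mathcal P$ has $\mathbf R(P_n)\to\mathbf R$ and $\sqrt n\,\theta_j(P_n)/\sigma_j(P_n)\to\mu_j$ for all $j$. Then $\liminf_n\sup_{P\in\mathcal P}P(\hat W>c^2)>\alpha$.
\end{enumerate}
\end{theorem}

\section{Discussion}

This paper shows that the Wald test of a product tolerates a definite amount of correlation, and it identifies that amount for two factors at levels up to $0.083$ and for any number of factors at levels up to $0.0061$. The criteria involve only the correlation matrix, which is already needed to compute the test. When they fail, an investigator can instead reject if $\min_j|T_j|>c$, which is valid under any correlation \citep{berger1982}. Two cases remain open. We have not found the exact criterion for three or more factors when $3\le c^2<k_0$, and we give no exact criterion when $c^2<3$.

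\appendix
\section{Appendix}

Throughout, we write $K=c^2$ and use the following decomposition. Fix an index $i$ with $\mu_i=0$ and write $Z=X_i$, $\boldsymbol\rho=\boldsymbol\rho_i=(\rho_j)_{j\ne i}$, $\boldsymbol\Delta=\boldsymbol\Delta_i$ and $\mathbf C=\mathbf R_{-i}-\boldsymbol\rho\boldsymbol\rho^T$. Then $Z$ is standard Normal and
\[
X_j=\mu_j+\xi_j+\rho_jZ\quad(j\ne i),
\]
where $\boldsymbol\xi\sim N(\mathbf 0,\mathbf C)$ is independent of $Z$. With $\mathbf u=(1/X_j)_{j\ne i}$, we have
\begin{equation}\label{eq:decomp}
Q=\Big(\frac1Z+\boldsymbol\rho^T\mathbf u\Big)^2+\mathbf u^T\mathbf C\mathbf u.
\end{equation}
If $\rho_j\ne0$, then
\begin{equation}\label{eq:pole}
\rho_ju_j=\frac1{Z-ca_j},\qquad a_j=-\frac{\mu_j+\xi_j}{c\rho_j}.
\end{equation}
Given $\boldsymbol\xi$, it follows that $Q$ is a rational function of $Z$ with a pole at zero. It is therefore not constant, and $\pr(Q=1/K)=0$.

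\begin{proof}[Proof of Theorem~\ref{thm:nec}]
Let $\tau_j=1/(\mu_j+\xi_j)$, so that $u_j=\tau_j/(1+\tau_j\rho_jZ)$. The rejection probability given $\boldsymbol\xi$ is a function $\psi(\boldsymbol\tau)$. We first show that, as $\boldsymbol\tau\to\mathbf 0$,
\begin{equation}\label{eq:expand}
\psi(\boldsymbol\tau)=\alpha-c^3\phi(c)\,\boldsymbol\tau^T\mathbf M_i(K-2)\boldsymbol\tau+O(\|\boldsymbol\tau\|^3).
\end{equation}
At $Z=z$, equation \eqref{eq:decomp} gives $W=z^2/V(z)$, where
\[
V(z)=(1+z\boldsymbol\rho^T\mathbf u)^2+z^2\mathbf u^T\mathbf C\mathbf u.
\]
On the range $|z|\le\|\boldsymbol\tau\|^{-1/2}$, both $V(z)-1$ and $zV'(z)$ are uniformly $O(\|\boldsymbol\tau\|^{1/2})$. For small $\boldsymbol\tau$, the function $z/\sqrt{V(z)}$ is thus strictly increasing on this range, and it equals $\pm c$ at unique points $z_\pm$ close to $\pm c$. The complement of the range has probability $O(\|\boldsymbol\tau\|^3)$. Hence
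\[
\psi(\boldsymbol\tau)=\bar\Phi(z_+)+\bar\Phi(-z_-)+O(\|\boldsymbol\tau\|^3).
\]
Let $b=\boldsymbol\rho^T\boldsymbol\tau$, $s=\boldsymbol\tau^T\boldsymbol\Delta\boldsymbol\tau$ and $\eta=\boldsymbol\tau^T\mathbf C\boldsymbol\tau$. For bounded $z$, up to errors of order $\|\boldsymbol\tau\|^3$, we have $\boldsymbol\rho^T\mathbf u=b-sz$ and $\mathbf u^T\mathbf C\mathbf u=\eta$, and so $\sqrt{V(z)}=1+bz+(\eta/2-s)z^2$. Solving $z_\pm=\pm c\sqrt{V(z_\pm)}$ gives
\[
|z_\pm|=c\pm c^2b+c^3(b^2+\eta/2-s)+O(\|\boldsymbol\tau\|^3).
\]
Since $\bar\Phi(c+x)=\bar\Phi(c)-\phi(c)(x-cx^2/2)+O(|x|^3)$, we obtain
\[
\psi(\boldsymbol\tau)=\alpha-c^3\phi(c)\{\eta-2s-(K-2)b^2\}+O(\|\boldsymbol\tau\|^3),
\]
which is \eqref{eq:expand}.

Now suppose $\mathbf t^T\mathbf M_i(K-2)\mathbf t<0$ for some $i$ and $\mathbf t$. By continuity, we may assume that no $t_j$ is zero. Take $\mu_i=0$ and $\mu_j=1/(\epsilon t_j)$ for $j\ne i$, and let $\epsilon\downarrow0$. Outside an event of probability $o(\epsilon^2)$, we have $\|\boldsymbol\xi\|\le\epsilon^{-1/2}$ and so $\boldsymbol\tau=\epsilon\mathbf t+O(\epsilon^{3/2})$. By \eqref{eq:expand},
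\[
\pr(W>K)=\alpha-\epsilon^2c^3\phi(c)\,\mathbf t^T\mathbf M_i(K-2)\mathbf t+o(\epsilon^2),
\]
which exceeds $\alpha$ for small $\epsilon$.
\end{proof}

The next lemma says that a biased Normal estimator is within $c$ root mean squared errors of its target with probability at least $1-\alpha$. It is known; see \citet{kaplan2024}. We include a short proof.

\begin{lemma}\label{lem:rmse}
If $K\ge3$, $b\ge0$ and $h\ge c\sqrt{1+b^2}$, then $\bar\Phi(h+b)+\bar\Phi(h-b)\le\alpha$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:rmse}]
It suffices to take $h=c\sqrt{1+b^2}$, and equality holds at $b=0$. Let $y=hb$, so that $dh/db=y/(1+b^2)$. Then
\[
\frac d{db}\{\bar\Phi(h+b)+\bar\Phi(h-b)\}=-2\phi(h)e^{-b^2/2}\Big(\frac{y\cosh y}{1+b^2}-\sinh y\Big).
\]
Because $y^2\ge3b^2(1+b^2)$, we have $(1+b^2)^2\le1+2y^2/3$. Also,
\[
y^2\cosh^2y-\Big(1+\frac{2y^2}3\Big)\sinh^2y
=y^2+\Big(\frac{y^2}3-1\Big)\sinh^2y
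=\sum_{n\ge2}\frac{2^{2n-3}\{2n(2n-1)-12\}}{3\,(2n)!}\,y^{2n}\ge0.
\]
Thus $y\cosh y\ge(1+b^2)\sinh y$, and the derivative is non-positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
When $L=2$, we have $\mathbf M_i(K-2)=1-(1+K)\rho^2$, so necessity follows from Theorem~\ref{thm:nec}.

For sufficiency, the case $\rho=0$ is immediate, so suppose $\rho\ne0$ and $1-\rho^2\ge K\rho^2$. Condition on $\xi$. By \eqref{eq:decomp} and \eqref{eq:pole}, $KQ\ge F(Z/c)$, where
\[
F(x)=\Big(\frac1x+\frac1{x+A}\Big)^2+\frac K{(x+A)^2}
\]
and $A$ is almost surely non-zero. Since $Z$ is symmetric, we may assume $A>0$. Set $F=\infty$ at its poles and let $(-\ell,r)$ be the connected component of $\{F>1\}$ that contains zero. It is bounded, and $F(r)=F(-\ell)=1$. The conditional rejection probability is at most $\bar\Phi(cr)+\bar\Phi(c\ell)$. Clearly $r>1$. If $\ell\ge1$, we are done, so assume $\ell<1$.

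We first show that $r-\ell<1$. With $y=\ell/(A-\ell)$, the equation $F(-\ell)=1$ reads $\ell^2=(1-y)^2+Ky^2$. This implies $\ell^2\ge K/(K+1)\ge3/4$, so $\ell>0.86$. Since $\ell<1$, it also implies $0<y<2/(K+1)$, so $A=\ell(1+1/y)>0.43(K+3)$. If $r\ge1.8$, then $r+A>3+0.4K>4$. As $(3+0.4K)^2\ge4.8K$, we would get
\[
F(r)<\Big(\frac59+\frac14\Big)^2+\frac1{4.8}<1,
\]
a contradiction. Hence $r<1.8$ and $r-\ell<1$.

Let $d=(r-\ell)/2\in(0,1/2)$ and $w=r\ell$. The points $r$ and $-\ell$ are roots of
\[
x^2(x+A)^2\{1-F(x)\}=x^4+2Ax^3+(A^2-K-4)x^2-4Ax-A^2.
\]
By comparing the cubic and constant terms, this polynomial factors as
\[
(x^2-2dx-w)\{x^2+2(A+d)x+A^2/w\}.
\]
Now compare the linear and quadratic terms. With $t=1/(dA)>0$, they give
\begin{align}
w(2-w)\,t&=1+w^2d^2t^2,\label{eq:lin}\\
1-\frac1w&=d^2\{(K-w-4d^2)t^2+4t(t-1)\}.\label{eq:quad}
\end{align}
Equation \eqref{eq:lin} shows that $w<2$. Since $w(2-w)\le1$, it also shows that $t\ge1+w^2d^2t^2>1$. Next, $K-w-4d^2>3-2-1=0$, so \eqref{eq:quad} gives $w>1$. Therefore $t\ge1+d^2$, and \eqref{eq:quad} yields
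\[
1-\frac1w\ge d^2\{(K-w-4d^2)+4d^2\}=d^2(K-w).
\]
Because $w(K-w)-(K-1)=(w-1)(K-1-w)\ge0$, we conclude that $w\ge1+(K-1)d^2$. Thus
\[
\Big(\frac{r+\ell}2\Big)^2=w+d^2\ge1+Kd^2.
\]
Lemma~\ref{lem:rmse}, with $h=c(r+\ell)/2$ and $b=cd$, gives $\bar\Phi(cr)+\bar\Phi(c\ell)\le\alpha$. Averaging over $\xi$ completes the proof.
\end{proof}

Theorem~\ref{thm:bound} rests on two lemmas.

\begin{lemma}\label{lem:ends}
Let $\kappa\ge\sqrt2$ and let $a_1,\ldots,a_m$ be real numbers, where $m\ge0$. Define
\[
\beta(x)=\sum_j\frac1{x-a_j},\qquad \gamma(x)=\sum_j\frac1{(x-a_j)^2},\qquad
F(x)=\Big\{\frac1x+\beta(x)\Big\}^2+\kappa\beta(x)^2+2\gamma(x),
\]
with $F=\infty$ at zero and at each $a_j$. Let $(-\ell,r)$ be the connected component of $\{F>1\}$ that contains zero. Then there is $\delta\in[0,1)$ such that $\max(r,\ell)\ge r_\kappa(\delta)$ and $\min(r,\ell)\ge\ell_\kappa(\delta)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:ends}]
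The function $F$ is continuous with values in $[0,\infty]$ and tends to zero at infinity. So the component is bounded and $F(r)=F(-\ell)=1$. Write
\[
k=1+\kappa,\quad f=1/r,\quad g=1/\ell,\quad b_+=\beta(r),\quad b_-=\beta(-\ell),\quad s_+=\sqrt{\gamma(r)},\quad s_-=\sqrt{\gamma(-\ell)}.
\]
After completing squares, the two endpoint equations become
\begin{equation}\label{eq:ends}
(f+kb_+)^2+2ks_+^2=k-\kappa f^2=:p^2,\qquad (g-kb_-)^2+2ks_-^2=k-\kappa g^2=:q^2,
\end{equation}
where $p,q\ge0$. The two ends are linked by the Cauchy--Schwarz inequality:
\begin{equation}\label{eq:link}
b_--b_+=\sum_j\frac{r+\ell}{(r-a_j)(-\ell-a_j)}\le(r+\ell)s_+s_-.
\end{equation}

We claim that
\begin{equation}\label{eq:claim}
f+g\le p+q.
\end{equation}
If $pq=0$, then $s_+s_-=0$, so $b_-\le b_+$ and $f+g\le(f+kb_+)+(g-kb_-)\le p+q$. Suppose $pq>0$. By \eqref{eq:ends}, $f+kb_+\le p-ks_+^2/p$ and $g-kb_-\le q-ks_-^2/q$. We add these and use \eqref{eq:link} and $s_+^2/p+s_-^2/q\ge2s_+s_-/\sqrt{pq}$ to get
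\begin{equation}\label{eq:gap}
f+g-(p+q)\le ks_+s_-\Big(r+\ell-\frac2{\sqrt{pq}}\Big).
\end{equation}
Assume that \eqref{eq:claim} fails. The identity $p^2-q^2=\kappa(g^2-f^2)$ then implies $|p-q|\ge\kappa|g-f|$. Since $\kappa^2\ge2$,
\[
4pq<(f+g)^2-2(g-f)^2\le\frac{\{(f+g)^2-(g-f)^2\}^2}{(f+g)^2}=\frac{16}{(r+\ell)^2}.
\]
So the right side of \eqref{eq:gap} is non-positive while the left side is positive. This contradiction proves \eqref{eq:claim}.

Inequality \eqref{eq:claim} is symmetric in $r$ and $\ell$, so we may assume $r\ge\ell$. If $\ell\ge1$, take $\delta=0$. Otherwise $q<1<g$. Let $B=(g-q)/k>0$ and $S=g-B>0$. Expanding $(g-kB)^2=k-\kappa g^2$ gives $S^2+\kappa B^2=1$. By \eqref{eq:claim}, $0<f+kB\le p$. Squaring this gives $(f+B)^2+\kappa B^2\le1$, and so $f\le S-B$. In particular, $\delta=B/S$ lies in $(0,1)$, and $S=(1+\kappa\delta^2)^{-1/2}$. Hence $\ell=1/(S+B)=\ell_\kappa(\delta)$ and $r\ge1/(S-B)=r_\kappa(\delta)$.
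\end{proof}

\begin{lemma}\label{lem:lower}
Let $\kappa>0$ and let $\mathbf R_L$ be the $L$ by $L$ correlation matrix with all correlations equal to $\rho=1/(1+\kappa)$. Then $\liminf_{L\to\infty}\size(c,\mathbf R_L)\ge\sup_{0\le\delta<1}G_\kappa(\delta)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Fix $\delta\in(0,1)$ and let $S=(1+\kappa\delta^2)^{-1/2}$ and $B=\delta S$. Take $\mu_1=0$ and $\mu_j=(L-1)c\rho/B$ for $j\ge2$. Since $\max_j|X_j-\mu_j|=O_p(\sqrt{\log L})$, we have $\sum_{j\ge2}u_j\to B/(c\rho)$ and $\sum_{j\ge2}u_j^2\to0$ in probability. Therefore
\[
KQ=K\Big\{\frac1{Z^2}+\frac{2\rho}Z\sum_{j\ge2}u_j+\rho\Big(\sum_{j\ge2}u_j\Big)^2+(1-\rho)\sum_{j\ge2}u_j^2\Big\}
\overset d\longrightarrow\Big(\frac cZ+B\Big)^2+\kappa B^2.
\]
As $1-\kappa B^2=S^2$, the limit is less than one exactly when $Z>c/(S-B)$ or $Z<-c/(S+B)$. The rejection probability thus converges to $G_\kappa(\delta)$. Taking the supremum over $\delta$ proves the lemma.
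\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Let $\mu_i=0$. Condition $\mathcal C(\kappa)$ gives
\[
\mathbf u^T\mathbf C\mathbf u\ge\kappa(\boldsymbol\rho^T\mathbf u)^2+2\sum_{j\ne i}\rho_j^2u_j^2.
\]
Given $\boldsymbol\xi$, equations \eqref{eq:decomp} and \eqref{eq:pole} show that $KQ\ge F(Z/c)$, where $F$ is the function in Lemma~\ref{lem:ends} formed from the $a_j$ with $\rho_j\ne0$. By that lemma, the conditional rejection probability is at most
\[
\bar\Phi(cr)+\bar\Phi(c\ell)\le\sup_{0\le\delta<1}G_\kappa(\delta).
\]
Averaging over $\boldsymbol\xi$ proves the bound. If all correlations equal $\rho=1/(1+\kappa)\le1/2$, then \eqref{eq:equi} gives $\mathbf M_i(\kappa)=(1-2\rho)(1+\rho)\mathbf I\succeq0$. The convergence of the size now follows from Lemma~\ref{lem:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\kappa\ge1$. Differentiating \eqref{eq:G} gives
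\[
r_\kappa'(\delta)=\frac{1+\kappa\delta}{(1-\delta)^2\sqrt{1+\kappa\delta^2}},\qquad
\ell_\kappa'(\delta)=-\frac{1-\kappa\delta}{(1+\delta)^2\sqrt{1+\kappa\delta^2}}.
\]
For $\delta\ge1/\kappa$, both derivatives are non-negative, so $G_\kappa'(\delta)\le0$. For $\delta<1/\kappa$, the quantity $-G_\kappa'(\delta)$ has the same sign as
\[
J(\delta)=\frac12\log\frac{r_\kappa'\,\phi(cr_\kappa)}{-\ell_\kappa'\,\phi(c\ell_\kappa)}
=\artanh(\kappa\delta)+2\artanh(\delta)-\frac{K\delta(1+\kappa\delta^2)}{(1-\delta^2)^2}.
\]
On this range, $J(\delta)=\sum_{n\ge0}J_n\delta^{2n+1}$, where
\[
J_n=\frac{\kappa^{2n+1}+2}{2n+1}-K\{1+n(1+\kappa)\}.
\]

(a) Let $\kappa=K-2$ with $K\ge k_0$, so that $\kappa>5$ and $K^2\le2\kappa^2$. Then $J_0=0$, and $J_1=\{(K-2)^3+2-3K^2\}/3\ge0$ by the definition of $k_0$. For $n\ge2$,
\[
(2n+1)K\{1+n(1+\kappa)\}\le n(2n+1)K^2\le2n(2n+1)\kappa^2\le5^{2n-1}\kappa^2\le\kappa^{2n+1},
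\]
so $J_n\ge0$. Hence $G_\kappa$ is non-increasing and its supremum is $G_\kappa(0)=\alpha$. Theorem~\ref{thm:bound} gives sufficiency, and Theorem~\ref{thm:nec} gives necessity.

(b) Let $\kappa=K\ge3$. Then $J_0=2$ and $J_1\ge-2K$, so $J_0+J_1\delta^2\ge2-2/K>0$ for $\delta<1/K$. For $n\ge2$,
\[
(2n+1)K\{1+n(1+K)\}\le\frac{(2n+1)(4n+1)}3K^2\le3^{2n-1}K^2\le K^{2n+1},
\]
so $J_n\ge0$. Again $G_\kappa$ is non-increasing, and Theorem~\ref{thm:bound} applies.

(c) Let $\kappa=K-2$ with $3\le K<k_0$. Then $J_0=0$ and $J_1<0$, so $G_\kappa(\delta)>\alpha$ for small $\delta>0$. The common correlation $\rho=1/(1+\kappa)$ is at most $1/2$, so by \eqref{eq:equi} the matrix $\mathbf R_L$ satisfies $\mathcal C(K-2)$. By Lemma~\ref{lem:lower}, its size exceeds $\alpha$ for all large $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymp}]
We use the standard subsequence argument; see \citet{andrews2020}. For (a), choose distributions $P_n$ and a subsequence along which the rejection probability tends to the limit superior. After passing to a further subsequence, we may assume that $\theta_i(P_n)=0$ for a fixed $i$, that $\mathbf R(P_n)\to\mathbf R$, and that $\sqrt n\,\theta_j(P_n)/\sigma_j(P_n)\to\mu_j\in[-\infty,\infty]$ for every $j$. Let $I$ be the set of indices with finite $\mu_j$; it contains $i$. By \eqref{eq:clt}, $(T_j)_{j\in I}$ converges in distribution to $N(\boldsymbol\mu_I,\mathbf R_I)$, where $\mathbf R_I$ is the principal submatrix on $I$, and $1/T_j\to0$ in probability for $j\notin I$. By \eqref{eq:sample}, $1/\hat W$ converges in distribution to the statistic $Q$ formed from the coordinates in $I$. Since $\pr(Q=1/K)=0$, the rejection probabilities converge as well.

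Condition $\mathcal C(\kappa)$ is preserved under limits and under passing to principal submatrices. So the limiting rejection probability is at most $\alpha$ by Theorems~\ref{thm:two} and~\ref{thm:main} if $I$ has at least two elements, and it equals $\alpha$ if $I=\{i\}$.

For (b), Theorem~\ref{thm:nec} provides a vector $\boldsymbol\mu$ satisfying \eqref{eq:null} with $\pr(W>K)>\alpha$. Along the corresponding sequence $P_n$, the same argument shows that $P_n(\hat W>K)\to\pr(W>K)$.
\end{proof}

\end{document}
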